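\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\LG}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

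\begin{document}

\title{On the Non-Existence of Local Gauge Fixings\\ for Square-Integrable Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space of connections with non-abelian compact structure group over a
$d$-dimensional manifold is studied in the $L^p$ metric. It is proven that for
$1<p<\min(d,4)$ no non-empty open set of gauge orbits admits a continuous gauge
fixing. This includes the physical $L^2$ metric in every dimension $d\ge3$,
where the result holds even for smooth connections. For $d=3,4$ the bound on
$p$ is sharp. The obstruction is not Singer's: on a ball the group of gauge
transforms is contractible, and every finite-dimensional family of orbits can
be gauge fixed. Instead, a Borsuk--Ulam argument shows that every gauge without
Gribov ambiguity, even a singular one, produces unbounded potentials on every
open set of orbits. On the lattice, every continuous gauge fixing misses the
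absolute minimum of the Landau functional by a power of the lattice size.
\end{abstract}

{\small
\begin{center}
{\bf Keywords}\\[1ex]
Gribov Problem, Gauge Fixing, Gauge Orbit Space,\\
Landau Gauge, Borsuk--Ulam Theorem\\[2ex]
{\bf MSC 2020}\\[1ex]
81T13 (Primary) 58D27, 46E35, 54C65, 81T25 (Secondary)
\end{center}}

\section{Introduction}

The evaluation of a functional integral in gauge theory usually begins with the
choice of one connection on every gauge orbit. This paper asks whether that
choice can be made continuously, at least locally, in the metric provided by
the theory itself.

\medskip

Gribov \cite{Gribov} found that the Coulomb condition does not select a unique
connection. Singer \cite{Singer78} then showed that over $S^4$ no continuous
selection exists at all if the structure group is non-abelian (see also
\cite{NR}). This obstruction is global. Near a generic connection gauge fixings
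do exist \cite{DV,NR,MV}. One can therefore patch local gauges together, or
look for a single open patch with negligible complement. Fleischhack \cite{Fl}
carried out the second plan for Ashtekar's generalized connections. Their
generic stratum is a nontrivial bundle for $SU(N)$, but it is covered by open,
dense trivializations of measure $1$.

These local results depend on the topology. For generalized connections all
holonomies are continuous. The Sobolev slice theorems need norms that make
gauge transforms continuous, or at least the borderline case of such norms
\cite{Uhl,Feehan,MW}. The metric singled out by physics is weaker. It is the
$L^2$ metric, which defines the kinetic energy of Yang--Mills theory
\cite{Singer81,BV,Orland} and whose norm is minimized in the absolute Landau
gauge. Dell'Antonio and Zwanziger \cite{DZ} proved that in this metric the
orbits are closed and the minimum is attained. In dimension three and higher,
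however, no slice theorem applies. It is known that conditions of Coulomb type
then fail even locally, an observation attributed to Soloviev in
\cite[Sect.~10]{Shabanov}.

This leaves open whether some other gauge works. Singer's argument does not
decide the matter, because gauge transforms may now have point singularities,
and these destroy the homotopy groups he used. Singularities indeed make
possible global gauges with norm control \cite{PR}, as well as gauges of radial
type without any ambiguity. So one might hope that the Gribov problem
disappears in the $L^2$ metric. We prove that, on the contrary, it then occurs
in every open set and for every gauge condition.

\subsection{Preliminaries}

Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$,
possibly with boundary. Let $\LG\subseteq U(N)$ be a compact, connected,
non-abelian Lie group with Lie algebra $\mathfrak g$, and fix a principal
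$\LG$-bundle over $M$. By $\A$ and $\G$ we denote the smooth connections and
the smooth gauge transforms. For $1\le p<\infty$, the space $\A^p$ consists of
the connections that differ from a fixed smooth one by an $L^p$ form, and
$\|A\|_p$ is the norm of that form. The group $\G^p$ consists of the gauge
transforms of class $W^{1,p}$. All gauge transforms are required to be trivial
on $\partial M$. In a local trivialization the action is
\[
A\circ g=g^{-1}Ag+g^{-1}\dd g .
\]
By dominated convergence, $\G^p$ is a topological group acting continuously on
$\A^p$. The action is isometric, so the topology of $\A^p/\G^p$ is given by
\[
\dist_p(A,A')=\inf_{g\in\G^p}\|A\circ g-A'\|_p .
\]
The words ``on the ball'' mean that $M$ is the closed unit ball in $\R^d$, with
trivial bundle and trivial reference connection.

A {\bf gauge fixing} on an invariant set of connections is a map $S$ that is
constant on orbits and satisfies that $S(A)$ lies on the orbit of $A$.
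Continuous gauge fixings correspond to continuous sections over the orbit
space. We also need a much weaker notion, which allows singular gauge
transforms.

\begin{definition}
Let $\U\subseteq\A$ be $\G$-invariant. A {\bf Gribov-free $L^q$ gauge} on $\U$
is a $\G$-invariant map $S:\U\to\A^q$ with $S(A)\in A\circ\G^q$ that is
continuous for the $C^\infty$ topology on $\U$.
\end{definition}

We identify $SU(2)$ with the unit sphere in the quaternions $\HH$, and $U(1)$
with the unit circle in $\C\subset\HH$. Since $\LG$ is non-abelian, there is a
homomorphism $\rho:SU(2)\to\LG$ such that $\Ad\circ\rho$ is nontrivial. We fix
one. The letters $c,C$ denote positive constants that may depend on the
geometric data and on the exponents, but not on the parameters $n,z,x,r,L$
introduced below.

\subsection{Outline of the Paper}

We organize the results around five questions.

\begin{question}
Does Singer's obstruction survive for $p<d$?
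\end{question}
On the ball it does not. The group $\G^p$ is contractible, every
finite-dimensional family of orbits can be gauge fixed continuously, and there
is a Gribov-free $L^p$ gauge on all of $\A$.

\begin{question}
Can a Gribov-free gauge keep the potential bounded?
\end{question}
It cannot, and this is our main result (Theorem \ref{thm:main}). Let
$1<p<\min(d,4)$ and put
\begin{equation}\label{eq:qstar}
q_*=\frac{d^2(p-1)}{d^2-2d+p}=p-\frac{(d-p)^2}{d^2-2d+p}<p .
\end{equation}
For $q>q_*$, every Gribov-free $L^q$ gauge is unbounded on every
$\dist_p$-ball, however small. For $p=2$ we have $q_*=9/5$ if $d=3$ and
$q_*=8/5$ if $d=4$.

The reason is a mismatch between area and volume, which we sketch for $p=2$.
Cut a region $\Omega$ out of $M$ and glue it back with a transition function
$\gamma$ on its boundary, keeping the connection flat on both sides. The
resulting orbit does not change if $\gamma$ is multiplied by a constant phase.
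We construct a family with about $n$ parameters in which this phase is twisted
as in the Hopf bundle. For this, $\gamma$ has to oscillate only on the scale
$n^{-1/(d-1)}$, and each orbit contains a connection with
$\|A\|_2^2\approx n^{1/(d-1)}$. A continuous gauge, on the other hand, has to
undo the twist throughout $\Omega$. By the Borsuk--Ulam theorem it must, for
some parameter, oscillate on the scale $n^{-1/d}$ everywhere in $\Omega$. This
costs $\|A\|_2^2\approx n^{2/d}$, which is far more if $d\ge3$.

\begin{question}
Are there local gauge fixings?
\end{question}
A continuous gauge fixing is locally bounded. Hence for $1<p<\min(d,4)$ there
is none on any non-empty open set. For $p\ge d\ge3$ the Coulomb gauge works
near the trivial connection on the ball. In dimensions three and four the
threshold is therefore exactly $p=d$.

\begin{question}
Is the effect visible on the lattice?
\end{question}
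On a finite lattice continuous gauge fixings exist, for instance by means of a
maximal tree. We show that for $d\ge3$ each of them misses the absolute minimum
of the Landau functional, at some configuration, by a factor that grows like a
power of the lattice size.

\begin{question}
Can the Gribov problem be confined to a null set?
\end{question}
Yes, but not to a closed one. On the ball the absolute Landau gauge is
continuous almost everywhere for every non-degenerate Gaussian measure on
$\A^2$. For $d\ge3$, however, the discontinuities of every gauge fixing are
dense. This differs from the case of generalized connections \cite{Fl}.

\medskip

We first dispose of homotopy obstructions. Then we construct the family, bound
its orbits from above and bound its continuous representatives from below. The
main theorem and its lattice version follow, and we end with the positive
results. Two technical constructions are given in the appendices.

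Three ideas are borrowed. Cutting a domain into cubes and applying the
Borsuk--Ulam theorem is the method of Gromov \cite{Gromov} and Guth \cite{Guth}
for bounding widths from below. The upper bound uses the extension theorem of
Hardt and Lin \cite{HL}. Appendix \ref{app:corr} uses corrugations in the
spirit of Nash \cite{Nash}.

\section{Absence of Homotopy Obstructions}

We start with a standard compactness property (cf.\ \cite{DZ}).

\begin{lemma}\label{lem:proper}
Let $1\le q<\infty$ and $g_i\in\G^q$. If $A_i\to A$ and $A_i\circ g_i\to A'$ in
$\A^q$, then a subsequence of $(g_i)$ converges in $\G^q$ to some $g$ with
$A\circ g=A'$.
\end{lemma}
\begin{proof}
Locally $\dd g_i=g_i\,(A_i\circ g_i)-A_ig_i$. So $(g_i)$ is bounded in
$W^{1,q}$, and a subsequence converges almost everywhere. By dominated
convergence the right-hand side then converges in $L^q$.
\end{proof}

We use the following form of Michael's selection theorem
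\cite[Thm.~1.2]{Michael}. Let $\mathcal S$ be a family of non-empty, closed,
contractible subsets of a complete metric space. Suppose that each
neighbourhood $U$ of a point of $\bigcup\mathcal S$ contains a neighbourhood
$V$ such that, for all $S\in\mathcal S$, every sphere in $V\cap S$ is
null-homotopic in $U\cap S$. Then every lower semicontinuous map from a
finite-dimensional compact metric space to $\mathcal S$ has a continuous
selection.

\begin{proposition}\label{prop:lift}
On the ball, let $1\le p<d$. Then $\G^p$ is contractible and acts freely. Every
continuous map from a finite-dimensional compact metric space to $\A^p/\G^p$
lifts to a continuous map to $\A^p$.
\end{proposition}
\begin{proof}
\begin{enumerate}
\item \emph{Contractibility.} For $0<s\le1$ let $g_s(y)=g(y/s)$ if $|y|<s$, and
$g_s(y)=1$ otherwise. Put $g_0=1$. Since
$\|\dd g_s\|_p^p=s^{d-p}\|\dd g\|_p^p$, this is a contraction of $\G^p$. It
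preserves each of the sets $\G_\delta=\{g:\|\dd g\|_p<\delta\}$.

\item \emph{Orbits.} If $A\circ g=A$, then $\dd g=[g-1,A]$. So $|g-1|$ is
constant, and $g=1$ by the boundary condition. By Lemma \ref{lem:proper} the
orbits are closed and homeomorphic to $\G^p$.

\item \emph{Lifting.} Let $U$ be a neighbourhood of $A$. Choose $\delta$ and a
neighbourhood $V$ of $A$ with $V\circ\G_\delta\subseteq U$. By Lemma
\ref{lem:proper} and freeness we can shrink $V$ so that $B,B\circ g\in V$
implies $g\in\G_\delta$. A sphere in the intersection of $V$ with an orbit then
lies in some $B\circ\G_\delta\subseteq U$, where it contracts. The quotient map
is open, so a continuous family of orbits is lower semicontinuous. Michael's
theorem applies. \qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{ex:radial}
For smooth $A$ on the ball, solve $\partial_r g=-A_rg$ along the radii, with
$g=1$ on the boundary. Then $g$ is smooth in polar coordinates, so
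$|\dd g|\le C_A/|y|$. The map $A\mapsto A\circ g$ is a Gribov-free $L^q$ gauge
on $\A$ for every $q<d$.
\end{example}

\begin{remark}
Michael's theorem can fail for infinite-dimensional domains \cite{Pixley}. We
will see that it fails for $\A^p/\G^p$ itself.
\end{remark}

\section{A Family of Almost Flat Connections}\label{sec:family}

Throughout Sections \ref{sec:family} to \ref{sec:main} let $1<p<\min(d,4)$. We
fix exponents $t,t_0$ with
\[
p<t<\min(d,4),\qquad p-1<t_0<\min(p,d-1),
\]
and a number $\beta>1$ so close to $1$ that $t<d/\beta$ and
$t_0<(d-1)/\beta$.

Let $\T^d=\R^d/\Z^d$. We call $\T^{d-1}=\{y_d=0\}$ the {\bf wall}. Cutting
along it gives
\[
\Omega=\T^{d-1}\times(0,1).
\]
Let $Z$ be the unit sphere in $\HH^{n+1}$, on which $U(1)$ acts by left
multiplication. Our parameter space is $X=Z/U(1)=\C P^{2n+1}$.

\subsection{Equivariant Functions that Are Rarely Small}

\begin{definition}
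\begin{enumerate}
\item An {\bf equivariant family} is a continuous map
$Z\times\T^d\to\HH^K$, $(z,y)\mapsto u_z(y)$, such that each $u_z$ is
$1$-Lipschitz, $|u_z|\le\frac12$, and $u_{\lambda z}=\lambda u_z$ for
$\lambda\in U(1)$.
\item A function $u$ on a torus $\T^k$ is {\bf $(t,m)$-nondegenerate} iff
$\vol\{|u|<s\}\le(ms)^t$ for all $s>0$.
\end{enumerate}
\end{definition}
Since the torus has volume $1$, nondegeneracy persists when $t$ is decreased.

\begin{proposition}\label{prop:u}
For all large $n$ there is an equivariant family $u$ with values in $\HH$ such
that every $u_z$ is
\begin{enumerate}
\item $(t,Cn^{\beta/d})$-nondegenerate on $\T^d$, and
\item $(t_0,Cn^{\beta/(d-1)})$-nondegenerate on the wall.
\end{enumerate}
\end{proposition}
The proof is given in Appendices \ref{app:random} and \ref{app:corr}.

\subsection{Definition of the Connections}

We would like to use the pure gauge defined by $u_z/|u_z|$ on $\Omega$ and the
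zero connection outside. To obtain smooth connections, we cut it off near the
zeros of $u_z$ and near $\partial\Omega$.

Let $\delta=n^{-b}$, where $b\ge1$ will be fixed in a moment. Let $v_z$ be the
convolution of $u_z$ with a standard mollifier of radius $\delta$. Then
$|v_z-u_z|\le\delta$, the function $v_z$ is $1$-Lipschitz, and
$|\nabla^2v_z|\le C/\delta$. Choose a smooth $\chi:\R\to[0,1]$ that vanishes on
$(-\infty,4]$ and equals $1$ on $[5,\infty)$. On $\Omega$ define
\begin{align*}
a_{[z]}&=\chi\Bigl(\frac{y_d}\delta\Bigr)\,
        \chi\Bigl(\frac{1-y_d}\delta\Bigr)\,
        \chi\Bigl(\frac{|v_z|}\delta\Bigr)\,
        \frac{\operatorname{Im}(\overline{v_z}\,\dd v_z)}{|v_z|^2},\\
k_z&=\frac{\tilde u_z}{|\tilde u_z|},\qquad\text{where}\quad
\tilde u_z=u_z+\chi\Bigl(\frac{|u_z|}\delta\Bigr)(v_z-u_z).
\end{align*}
The form $a_{[z]}$ takes values in $\mathfrak{su}(2)=\operatorname{Im}\HH$. It
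is unchanged under $v_z\mapsto\lambda v_z$, so it depends only on $[z]\in X$.

\begin{lemma}\label{lem:family}
If $b$ is large enough, the following holds for all large $n$.
\begin{enumerate}
\item The forms $a_x$ are smooth, have compact support in $\Omega$ and depend
continuously on $x\in X$ in the $C^\infty$ topology. Moreover,
$|a_x|^2+|\nabla a_x|\le Cn^{2b}$.
\item We have $k_z\in W^{1,p}(\Omega,SU(2))$ and $k_{\lambda z}=\lambda k_z$.
The map $z\mapsto k_z$ is continuous into $L^1$.
\item $\|a_{[z]}-k_z^{-1}\dd k_z\|_{L^p(\Omega)}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The map $z\mapsto v_z$ is continuous into $C^\infty$, and $a_{[z]}$ is a
smooth function of $(y_d,v_z,\dd v_z)$. The bounds follow because
$|v_z|\ge4\delta$ on its support.

\item The function $\tilde u_z$ is $C$-Lipschitz, and
$|\tilde u_z|\ge\frac34|u_z|$. So the gradients of
$\tilde u_z/\max(|\tilde u_z|,\varepsilon)$ are bounded by $C/|u_z|$, uniformly
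in $\varepsilon$. This bound lies in $L^p$ because $t>p$. Letting
$\varepsilon\to0$ gives convergence to $k_z$ in $W^{1,p}$, and
$|\dd k_z|\le C/|u_z|$. Equivariance is clear. If $z_i\to z$, then
$k_{z_i}\to k_z$ wherever $u_z\ne0$, hence in $L^1$.

\item Let $E\subseteq\Omega$ be the set where $|u_z|\le7\delta$ or
$\min(y_d,1-y_d)\le5\delta$. Outside $E$ all cutoffs equal $1$, so
$k_z=v_z/|v_z|$ and $a_{[z]}=k_z^{-1}\dd k_z$ there. On $E$ both forms are
bounded by $C/|u_z|$. Nondegeneracy is a weak $L^t$ bound for $1/|u_z|$.
Therefore
\[
\|a_{[z]}-k_z^{-1}\dd k_z\|_p\le Cn^{\beta/d}\,(\vol E)^{1/p-1/t},
\qquad \vol E\le(Cn^{\beta/d}\delta)^t+10\delta .
\]
For large $b$ this tends to $0$ as $n\to\infty$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Size of the Orbits}

The next proposition says that the size of the orbit of $a_x$ is determined on
the wall.

\begin{proposition}\label{prop:upper}
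For every $x\in X$ there is an $h\in W^{1,p}(\Omega,SU(2))$ with $h=1$ on
$\partial\Omega$ and
\[
\|a_x\circ h\|_p^p\le C\,n^{\beta(p-1)/(d-1)} .
\]
\end{proposition}
We emphasize that $h$ is not claimed to depend continuously on $x$.

\begin{proof}
Let $x=[z]$. By the approximation used in Lemma \ref{lem:family}, the trace of
$k_z$ on either component of $\partial\Omega$ is the restriction $\gamma$ of
$\tilde u_z/|\tilde u_z|$ to the wall.
\begin{enumerate}
\item \emph{The trace.} On the wall, $u_z$ is $(t_0,m)$-nondegenerate with
$m=Cn^{\beta/(d-1)}$. We have
$|\gamma(y+\eta)-\gamma(y)|\le C\min(1,|\eta|/|u_z(y)|)$. Since $t_0<p$,
\[
\int_{\T^{d-1}}\min\Bigl(1,\frac{|\eta|}{|u_z|}\Bigr)^p
=\int_0^1ps^{p-1}\vol\{|u_z|<|\eta|/s\}\,\dd s
\le C\min(1,m|\eta|)^{t_0}.
\]
So the $W^{1-1/p,p}$ seminorm of $\gamma$ satisfies
\begin{align*}
[\gamma]^p&=\int_{|\eta|_\infty\le\frac12}\int_{\T^{d-1}}
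\frac{|\gamma(y+\eta)-\gamma(y)|^p}{|\eta|^{d+p-2}}\,\dd y\,\dd\eta\\
&\le C\int_0^\infty\min(1,ms)^{t_0}s^{-p}\,\dd s\le Cm^{p-1}.
\end{align*}
The last integral converges because $t_0>p-1>0$.

\item \emph{A cheaper extension.} Since $p<4$, the theorem of Hardt and Lin
\cite[Thm.~6.2]{HL} extends $\gamma$ to a map
$\tilde k\in W^{1,p}(\T^{d-1}\times(0,\frac12),SU(2))$ with
$\|\dd\tilde k\|_p\le C[\gamma]$.\footnote{We recall the argument. Extension by
mollification gives an $\HH$-valued $f$ with $|f|\le1$ and
$\|\dd f\|_p\le C[\gamma]$. Project $f$ to the unit sphere along the rays from
a point $\omega$ with $|\omega|<\frac12$. The result has trace $\gamma$ and
gradient at most $C|\dd f|/|f-\omega|$. For $p<4$ the average of
$|f-\omega|^{-p}$ over $\omega$ is bounded, so some $\omega$ will do.}
Reflection at $y_d=\frac12$ extends $\tilde k$ to $\Omega$, with the same trace
as $k_z$.

\item \emph{The gauge transform.} Put $h=k_z^{-1}\tilde k$. Then $h=1$ on
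$\partial\Omega$ and $(k_z^{-1}\dd k_z)\circ h=\tilde k^{-1}\dd\tilde k$. The
action is isometric, so Lemma \ref{lem:family} gives
$\|a_x\circ h\|_p\le1+C[\gamma]$. \qedhere
\end{enumerate}
\end{proof}

\section{Size of Continuous Representatives}\label{sec:lower}

Now we show that a continuous choice of gauge is much more expensive. We work
in the adjoint representation on $V=\mathfrak g\otimes\C$, where the center of
$\LG$ acts trivially. Write $R=\Ad\circ\rho$, and $R_*$ for its derivative.
With the lattice in mind, we allow maps that are only nearly unitary.

\begin{proposition}\label{prop:lower}
Let $1\le q\le p$ and let $n$ be large. Suppose that
$\psi_x\in W^{1,q}(\Omega,\operatorname{End}V)$, $x\in X$, are such that
\begin{enumerate}
\item $x\mapsto\psi_x$ is continuous into $L^1$, and
\item in operator norm, each $\psi_x$ is bounded by $1$ and lies within
$\frac12$ of a unitary operator on at least half of $\Omega$.
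\end{enumerate}
Then there is an $x\in X$ with
\[
\|\dd\psi_x+R_*(a_x)\psi_x\|_{L^q(\Omega)}\ge c\,n^{1/d}.
\]
\end{proposition}
\begin{proof}
\begin{enumerate}
\item \emph{An equivariant function.} Since $R$ is nontrivial, there are a unit
covector $e\in V^*$ and an integer $w\ne0$ with $eR(\lambda)=\lambda^we$ for
all $\lambda\in U(1)$. Define
\[
F_z=e\,R(k_z)\,\psi_{[z]}\in W^{1,q}(\Omega,V^*).
\]
Then $F_{\lambda z}=\lambda^wF_z$, and $z\mapsto F_z$ is continuous into $L^1$.
We have $|F_z|\ge\frac12$ on half of $\Omega$, so $\|F_z\|_q\ge\frac14$.
Furthermore,
\[
\dd F_z=e\,R(k_z)\bigl(\dd\psi_{[z]}+R_*(k_z^{-1}\dd k_z)\psi_{[z]}\bigr).
\]
By Lemma \ref{lem:family} this gives
\begin{equation}\label{eq:dF}
\|\dd F_z\|_q\le\|\dd\psi_{[z]}+R_*(a_{[z]})\psi_{[z]}\|_q+C .
\end{equation}

\item \emph{Borsuk--Ulam.} Let $\ell$ be the largest integer with
$J:=\ell^d\dim V\le2n+1$. Divide $\Omega$ into $\ell^d$ cubes of side $1/\ell$.
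The mean values of $F_z$ over these cubes form a continuous map $Z\to\C^J$ of
weight $w$. This map is a section of the sum of $J$ copies of a line bundle
over $X=\C P^{2n+1}$ whose first Chern class is $w$ times a generator of
$H^2(X;\Z)$. The Euler class of the sum is $w^J$ times a generator of
$H^{2J}(X;\Z)\cong\Z$. It is not zero, so the section has a zero. Hence for
some $z$ all the mean values of $F_z$ vanish.

\item \emph{Poincar\'e inequality.} For this $z$, the Poincar\'e inequality on
each cube gives
\[
\tfrac14\le\|F_z\|_q\le C\ell^{-1}\|\dd F_z\|_q .
\]
Since $\ell\ge cn^{1/d}$, the assertion follows from \eqref{eq:dF}. \qedhere
\end{enumerate}
\end{proof}

\section{Non-Existence of Local Gauge Fixings}\label{sec:main}

We can now prove the main result. Recall the exponent $q_*<p$ from
\eqref{eq:qstar}.

\begin{theorem}\label{thm:main}
Let $1<p<\min(d,4)$, and let $1\le q<\infty$ with $q>q_*$. For every
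$A_0\in\A^p$ and all $\varepsilon,\Lambda>0$ there are a complex projective
space $X$ and a family of smooth connections $A_x$, $x\in X$, continuous in the
$C^\infty$ topology, with the following properties.
\begin{enumerate}
\item For every $x$ there is a $g\in\G^p$ with
$\|A_x\circ g-A_0\|_p<\varepsilon$. If $p<3$, then $g$ can be chosen smooth.
\item If $x\mapsto A'_x\in\A^q$ is continuous and $A'_x\in A_x\circ\G^q$ for
all $x$, then $\|A'_x\|_q>\Lambda$ for some $x$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By H\"older's inequality the case $q>p$ follows from the case $q=p$. So let
$q\le p$.
\begin{enumerate}
\item \emph{Exponents.} The inequality $q>q_*$ is equivalent to
$\frac{q}{d(d-q)}>\frac{p-1}{(d-1)(d-p)}$. We choose $\beta>1$ in Section
\ref{sec:family} so close to $1$ that
\begin{equation}\label{eq:theta}
\theta:=\frac{\beta(p-1)}{(d-1)(d-p)}<\frac{q}{d(d-q)} .
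\end{equation}

\item \emph{Background.} Let $\xi_1,\dots,\xi_{\dim\mathfrak g}$ be a basis of
$\mathfrak g$. Approximate $A_0$ by a smooth connection and modify it on two
small disjoint coordinate balls in the interior of $M$. This gives a smooth
$A_1$ with $\|A_1-A_0\|_p<\varepsilon/2$ such that, in local trivializations
over smaller balls $B_0$ and $B_1$,
\[
A_1=0\ \text{ on }B_0,\qquad
A_1=\sum_{j\ge1}(y_1)^j\,\xi_j\,\dd y_2\ \text{ on }B_1 .
\]

\item \emph{The family.} The torus $\T^{d-1}$ embeds in $\R^d$ as a
hypersurface. So we can fix an embedding of $\overline\Omega$ in the open unit
ball. For small $r$ the rescaled copy $r\Omega$ lies in $B_0$. Let $A_x$ be the
push-forward of $\rho_*a_x$ on $r\Omega$, and let $A_x=A_1$ elsewhere. By Lemma
\ref{lem:family} this is a continuous family of smooth connections.

The push-forward multiplies the $L^s$ norm of a one-form by a factor comparable
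to $r^{d/s-1}$. Take $h$ from Proposition \ref{prop:upper}, extend it by $1$,
and let $g$ be the rescaled map $\rho(h)$. Then
\[
\|A_x\circ g-A_1\|_p^p\le C\,r^{d-p}\,n^{\beta(p-1)/(d-1)}
=C\,(rn^\theta)^{d-p}.
\]
We put $r=c_0n^{-\theta}$, with $c_0$ so small that the right-hand side is less
than $(\varepsilon/2)^p$. This proves the first part of assertion 1.

If $p<3$, then $\pi_j(S^3)=0$ for all $j\le p$. In this case every $W^{1,p}$
map from a ball to $S^3$ with boundary value $1$ is a strong limit of smooth
maps that equal $1$ near the boundary \cite{Bethuel,HangLin}. We apply this to
$h$ and use the continuity of the action.

\item \emph{Stabilizers.} Let $g\in\G^q$ with $A_x\circ g=A_x$. Then
$\dd g=[g,A_x]$, so $g$ is smooth and parallel. On $B_1$ we get
$\partial_1g=0$ and $\partial_2g=\sum_j(y_1)^j[g,\xi_j]$. Here $g$ and
$\partial_2g$ do not depend on $y_1$, so $[g,\xi_j]=0$ for all $j$. Thus $g$ is
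central on $B_1$. Since it is parallel and $M$ is connected, it is central
everywhere.

\item \emph{Continuity of the gauge transforms.} Let $A'_x=A_x\circ g_x$ be as
in assertion 2. By the preceding step, $\Ad g_x$ is determined by $A'_x$. Let
$x_i\to x$. By Lemma \ref{lem:proper}, every subsequence of $(g_{x_i})$ has a
further subsequence that converges to some $g$ with $A_x\circ g=A'_x$. Hence
$\Ad g_{x_i}\to\Ad g_x$ in $L^1$.

\item \emph{Conclusion.} Let $\psi_x$ be the pull-back of $\Ad g_x$ from
$r\Omega$ to $\Omega$. It is unitary and satisfies the assumptions of
Proposition \ref{prop:lower}. On $r\Omega$ we have
\[
\dd(\Ad g_x)+\ad(A_x)\Ad g_x=\Ad g_x\,\ad(A'_x).
\]
So for some $x$,
\[
\|A'_x\|_q\ge c\,r^{d/q-1}n^{1/d}-C
= c\,c_0^{d/q-1}\,n^{\frac1d-\theta\frac{d-q}q}-C .
\]
The term $-C$ accounts for the reference connection. By \eqref{eq:theta} the
exponent of $n$ is positive, so the bound exceeds $\Lambda$ for large $n$.
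\qedhere
\end{enumerate}
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:unbounded}
Let $p$ and $q$ be as in Theorem \ref{thm:main}. For all $A_0\in\A^p$ and
$\varepsilon>0$, every Gribov-free $L^q$ gauge on
$\{A\in\A:\dist_p(A,A_0)<\varepsilon\}$ is unbounded.
\end{corollary}
\begin{proof}
Apply the theorem with $A'_x=S(A_x)$.
\end{proof}

\begin{corollary}\label{cor:nolocal}
Let $1<p<\min(d,4)$.
\begin{enumerate}
\item The projection $\A^p\to\A^p/\G^p$ has no continuous section over any
non-empty open set.
\item If $p<3$, the same holds for $\A\to\A/\G$, where the smooth connections
carry the $L^p$ topology.
\end{enumerate}
\end{corollary}
\begin{proof}
A continuous gauge fixing $S$ near $A_0$ is bounded by some $\Lambda$ on a ball
$\{\|A-A_0\|_p<\varepsilon\}$, and hence on all orbits that meet this ball.
Apply the theorem with $q=p$ and $A'_x=S(A_x)$.
\end{proof}

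\begin{remark}
It does not help to allow a fixed finite number $\nu$ of Gribov copies. The
theorem remains true if $A'_x$ is an unordered $\nu$-tuple of connections
depending continuously on $x$; then some entry has norm greater than $\Lambda$.
Indeed, each of the $J$ scalar mean values in the proof of Proposition
\ref{prop:lower} becomes an unordered $\nu$-tuple of complex numbers. Its first
$\nu$ power sums are continuous, have the nonzero weights $w,\dots,\nu w$, and
vanish only if all entries do. So it suffices to choose $\ell$ with
$\nu J\le2n+1$.
\end{remark}

\section{Continuous Gauge Fixings on the Lattice}

Consider the periodic lattice $(L^{-1}\Z/\Z)^d\subset\T^d$, with vertex set
$\mathbf V$ and with the set $\mathbf E$ of edges $e=(y,y')$, where
$y'=y+e_\mu/L$. A gauge transform $g\in\LG^{\mathbf V}$ acts on
$U\in\LG^{\mathbf E}$ by $(U\circ g)_e=g_y^{-1}U_eg_{y'}$. Up to normalization
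and an additive constant, the usual Landau functional is
\[
\|U\|^2=L^{2-d}\sum_{e\in\mathbf E}|U_e-1|^2 .
\]

\begin{theorem}\label{thm:lattice}
Let $d\ge3$. There is a $\kappa>0$ such that, for all large $L$ and every
continuous map $h:\LG^{\mathbf E}\to\LG^{\mathbf V}$, some $U$ satisfies
\[
\|U\circ h(U)\|>L^\kappa\min_{g}\|U\circ g\| .
\]
\end{theorem}
No covariance of $h$ is assumed. Besides tree gauges, the theorem therefore
covers the gradient flow of the Landau functional, run for any fixed time.

\begin{proof}
Take $p=q=2$. Since $d\ge3$, we can choose $\beta$ with
$\frac{\beta}{2(d-1)}<\frac1d$. Embed $\overline\Omega$ in a fixed ball in
$\T^d$, and let $A_x$ be $\rho_*a_x$, extended by zero. Put
$n=\lfloor L^{1/(3b)}\rfloor$. For large $L$, Lemma \ref{lem:family} gives
\begin{equation}\label{eq:smooth}
|A_x|^2+|\nabla A_x|\le L .
\end{equation}
Define $U_x\in\LG^{\mathbf E}$ by $(U_x)_e=\exp(A_{x,\mu}(y)/L)$. It depends
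continuously on $x$.
\begin{enumerate}
\item \emph{The minimum is small.} Proposition \ref{prop:upper} gives a
$g\in\G^2$ with $\|A_x\circ g\|_2\le Cn^{\beta/(2(d-1))}$. For
$\eta\in[0,1/L]^d$ put $g^\eta_y=g(y+\eta)$. By \eqref{eq:smooth}, $(U_x)_e$
differs from the parallel transport of $A_x$ along $e+\eta$ by at most $C/L$.
So for almost all $\eta$,
\[
|(U_x\circ g^\eta)_e-1|\le\int_{e+\eta}|A_x\circ g|+\frac CL .
\]
We square, use the Cauchy--Schwarz inequality, sum over $e$ and average over
$\eta$. The result is
\[
\min_{g'}\|U_x\circ g'\|\le C\|A_x\circ g\|_2+C\le Cn^{\beta/(2(d-1))}.
\]

\item \emph{The continuous choice is large.} Let $h_x=h(U_x)$ and
$\Lambda=\max_x\|U_x\circ h_x\|$. We claim that $\Lambda\ge cn^{1/d}$, and we
may assume $\Lambda\le n^{1/d}$. Let $\psi_x$ be the multilinear interpolation
of $\Ad h_x$. Its operator norm is at most $1$.

On each lattice cell let $f_x$ be the maximum of
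$1+L|(U_x\circ h_x)_e-1|$ over the edges of the cell. Then
$\|f_x\|_2\le C(1+\Lambda)$. For an edge $e=(y,y')$ we have
\[
\Ad(U_x)_e\,\psi_x(y')-\psi_x(y)
=\psi_x(y)\bigl(\Ad(U_x\circ h_x)_e-1\bigr).
\]
Expanding the exponential and using \eqref{eq:smooth} gives
\[
\bigl|L\bigl(\psi_x(y')-\psi_x(y)\bigr)+\ad(A_{x,\mu}(y))\psi_x(y')\bigr|
\le Cf_x .
\]
Hence on a cell the oscillation of $\psi_x$ is at most $C(f_x+\sqrt L)/L$,
while that of $A_x$ is at most $C$. The derivative $\partial_\mu\psi_x$ is a
convex combination of difference quotients along the edges of the cell. It
follows that
\[
|\dd\psi_x+\ad(A_x)\psi_x|\le Cf_x .
\]
The oscillation bound also shows that the distance of $\psi_x$ from the unitary
operators has $L^2$ norm at most $C(1+\Lambda+\sqrt L)/L$, which tends to $0$.
So Proposition \ref{prop:lower} applies and gives $1+\Lambda\ge cn^{1/d}$.
\end{enumerate}
The quotient of the two bounds is at least a constant times a positive power of
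$n$, and hence of $L$.
\end{proof}

\section{Local and Almost Global Landau Gauges}

In this section we work on the ball. The two propositions below use standard
methods. They show that Corollary \ref{cor:nolocal} cannot be improved in two
respects.

\subsection{Local Gauge Fixings for $p\ge d$}

The first is a variant of Uhlenbeck's theorem \cite{Uhl}; see
\cite{Feehan,MW} for slice theorems at the borderline exponent.

\begin{proposition}\label{prop:coulomb}
For $p\ge d\ge3$ there is a continuous gauge fixing on an invariant
neighbourhood of $0\in\A^p$.
\end{proposition}
\begin{proof}
Call a connection $B$ \emph{good} iff $\dv B=0$ and $\|B\|_d\le\delta$.
\begin{enumerate}
\item \emph{Estimate.} Let $s\in\{d,p,p+1\}$. Suppose that $B$ and $B'$ are
good and $B'=(B+a)\circ k$, with $a\in L^s$ and $k\in\G^s$. Then
$\dd k=kB'-Bk-ak$, so
\[
\Delta k=\sum_\mu(\partial_\mu k\,B'_\mu-B_\mu\partial_\mu k)-\dv(ak).
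\]
Since $s>d/(d-1)$, products of an $L^s$ and an $L^d$ function lie in
$W^{-1,s}$. The elliptic estimate for the Dirichlet problem gives
$\|\dd k\|_s\le C\delta\|\dd k\|_s+C\|a\|_s$. For small $\delta$ we get
\begin{equation}\label{eq:apriori}
\|\dd k\|_s\le C\|a\|_s .
\end{equation}

\item \emph{Existence.} Let $A$ be bounded with $\|A\|_d<\varepsilon$. Let $I$
be the set of $\tau\in[0,1]$ such that $B=(\tau A)\circ g$ is good for some
$g\in\G^{p+1}$. It contains $0$. By \eqref{eq:apriori},
$\|\dd g\|_s\le C\|A\|_s$, so $I$ is closed by weak compactness. For small
$\varepsilon$ the same estimate gives $\|B\|_d\le C\varepsilon<\delta$. The
linearization $\xi\mapsto\Delta\xi+\sum_\mu[B_\mu,\partial_\mu\xi]$ is
invertible from $W^{1,p+1}_0$ to $W^{-1,p+1}$, so $I$ is open by the implicit
function theorem. Hence $1\in I$. Approximation and weak limits give a good
representative for every $A\in\A^p$ with $\|A\|_d<\varepsilon$.

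\item \emph{Uniqueness and continuity.} By \eqref{eq:apriori} with $a=0$, an
orbit contains at most one good connection. If $A_i\to A$, the good
representatives satisfy $B_i=(B+a_i)\circ k_i$ with
$\|a_i\|_p=\|A_i-A\|_p$. So $k_i\to1$ and $B_i\to B$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Continuity Almost Everywhere}

On every orbit in $\A^2$ the norm attains its minimum \cite{DZ}. An
{\bf absolute Landau gauge} is a gauge fixing that selects a minimizer.

\begin{proposition}\label{prop:ae}
There is a dense subset of $\A^2$, of measure $1$ for every non-degenerate
Gaussian measure, at whose points every absolute Landau gauge is continuous.
\end{proposition}
\begin{proof}
We have $\|A\circ g\|_2=\|A+\dd g\,g^{-1}\|_2$. Therefore
\[
\Phi(A):=\|A\|_2^2-\dist_2(A,0)^2
=\max_g\bigl(-2\langle A,\dd g\,g^{-1}\rangle-\|\dd g\|_2^2\bigr)
\]
is convex and locally Lipschitz. A locally Lipschitz function on a separable
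Hilbert space is G\^ateaux differentiable outside a set that is null for every
non-degenerate Gaussian measure \cite{Aronszajn,Phelps}. In particular, the
points of differentiability are dense. Let $A$ be such a point. Every minimizer
$g$ gives the subgradient $-2\,\dd g\,g^{-1}$ of $\Phi$ at $A$. So
$\dd g\,g^{-1}$ is unique, and by the boundary condition $g$ is unique.

Let $A_i\to A$, with minimizers $g_i$. These are bounded in $W^{1,2}$. Along a
subsequence they converge weakly and almost everywhere to some $g'$, and
$A_i\circ g_i$ converges weakly to $A\circ g'$. Since
$\|A_i\circ g_i\|_2\to\dist_2(A,0)$, the limit $g'$ is a minimizer. Thus
$g'=g$, the norms converge, and $A_i\circ g_i\to A\circ g$ strongly.
\end{proof}

\section{Discussion}

For the physical metric our results can be collected as follows.

\begin{theorem}
Let $d\ge3$, and let $\LG$ be compact, connected and non-abelian.
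\begin{enumerate}
\item For every $M$ and every bundle, no non-empty $L^2$-open set of orbits
admits a continuous gauge fixing. This holds both for square-integrable and for
smooth connections.
\item For $q>d^2/(d^2-2d+2)$, every Gribov-free $L^q$ gauge is unbounded on
every $\dist_2$-ball.
\item On the lattice, no continuous gauge fixing approximates the absolute
minimum of the Landau functional within a factor $L^{o(1)}$.
\item On the ball, every finite-dimensional compact family of orbits can
nevertheless be gauge fixed, and the absolute Landau gauge is continuous almost
everywhere for every non-degenerate Gaussian measure on $\A^2$.
\end{enumerate}
Moreover, on the ball with $d=3$ or $d=4$, and for $1<p<\infty$, some non-empty
open subset of $\A^p/\G^p$ admits a continuous section iff $p\ge d$.
\end{theorem}

In practice two kinds of gauges are used. Landau-type gauges keep the potential
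small, but they have Gribov copies. Radial and tree gauges have no copies, but
they produce large potentials. Theorems \ref{thm:main} and \ref{thm:lattice}
show that no gauge condition combines the two advantages.

The comparison with generalized connections is now clear. There a finite number
of holonomies detects genericity and fixes the residual freedom, so the Gribov
problem can be confined to a closed null set \cite{Fl}. In the $L^2$ metric
holonomies are not continuous. The problem can still be confined to a null set,
but this set is dense for every gauge. In particular, there is no atlas of
$L^2$-open gauge patches to which a partition of unity could be subordinated.

The results have limits. They are statements about the worst configuration in a
family. They do not say how much weight an interacting quantum measure gives to
such configurations. For $d\ge5$ the range $4\le p<d$ remains open, because our
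construction uses singularities of codimension four. Finally, we have not shown
that the loss of integrability in \eqref{eq:qstar} is optimal. We expect that
it is.

\begin{conjecture}
On the ball, let $1<p<\min(d,4)$ and $1\le q<q_*$. Then there is a continuous
$\G^p$-invariant map $S:\A^p\to\A^q$ with $S(A)\in A\circ\G^q$ for all $A$.
\end{conjecture}

\appendix

\section{Equivariant Families with Many Components}\label{app:random}

We first prove a version of Proposition \ref{prop:u} with values in $\HH^K$.
The point is that $K$ does not depend on $n$.

\begin{lemma}\label{lem:random}
Let $\beta>1$. There are $K$ and $C$ such that for all large $n$ there is an
equivariant family $\sigma$ with values in $\HH^K$ and the following property.
For $k=d$ and $k=d-1$, every $\sigma_z$ is
$(k/\beta,Cn^{\beta/k})$-nondegenerate on $\T^k$.
\end{lemma}
\begin{proof}
\begin{enumerate}
\item \emph{A random family.} Let $\alpha=(1+\beta)/2$ and $r_j=2^{-j}$. Let
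$j_0$ be the least integer with $r_{j_0}^{-d}\ge n$. For $j\ge j_0$ and
$\omega$ in the grid $r_j\Z^d/\Z^d$, define
\[
\phi_{j,\omega}(y)=\max(0,1-|y-\omega|_\infty/r_j).
\]
Let $W_{j,\omega}$ be independent Haar-distributed elements of $Sp(n+1)$, acting
on row vectors from the right. Let $\xi_{j,\omega}(z)\in\HH^K$ consist of the
first $K$ components of $\sqrt n\,zW_{j,\omega}$. With
$T(\xi)=\xi/\max(1,|\xi|)$ we put
\[
\sigma_z(y)=\sum_{j\ge j_0}r_j^\alpha\sum_\omega
\phi_{j,\omega}(y)\,T(\xi_{j,\omega}(z)).
\]
This function is equivariant. For each $j$ at most $2^d$ terms are nonzero at a
given point. Since $\alpha>1$, it is bounded by $C$, is $C$-Lipschitz in $y$
and is $C\sqrt n$-Lipschitz in $z$.

\item \emph{Small balls.} For fixed $z$, the vector $zW_{j,\omega}$ is uniform
on $S^{4n+3}$. Its first $4K$ real coordinates have a rotation-invariant
density bounded by $((4n+4)/2\pi)^{2K}$ if $n\ge K$. So $\xi_{j,\omega}(z)$ has
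a rotation-invariant density on $\R^{4K}$ that is bounded uniformly in $n$.
Considering the open unit ball and the unit sphere separately, we get
\begin{equation}\label{eq:smallball}
\mathbb P\bigl(|T(\xi_{j,\omega}(z))-\xi_0|<s\bigr)\le Cs^{4K-1}
\qquad\text{for all }\xi_0\in\HH^K,\ s>0 .
\end{equation}

\item \emph{Union bound.} Call $j$ \emph{bad} iff there are a $z$ and $n$
points $y^{(1)},\dots,y^{(n)}$, with mutual distances at least $3r_j$ in the
maximum norm, such that $|\sigma_z(y^{(i)})|<r_j^\beta$ for all $i$.

Choose a net in $Z$ of mesh $r_j^{\beta+d/2}\le r_j^\beta/\sqrt n$ with at most
$(3r_j^{-\beta-d/2})^{8n}$ points. Choose a net in $\T^d$ of mesh
$r_j^\beta/2$ with at most $Cr_j^{-\beta d}$ points. If $j$ is bad, then there
are $z$ and $y^{(i)}$ in these nets, with mutual distances at least $2r_j$,
such that $|\sigma_z(y^{(i)})|<Cr_j^\beta$ for all $i$.

Fix such a choice of net points, and let $\omega_i$ be a grid point nearest to
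$y^{(i)}$. Then $\phi_{j,\omega_i}(y^{(i)})\ge\frac12$, and $\phi_{j,\omega_i}$
vanishes at the other $n-1$ points. Condition on all random matrices except
$W_{j,\omega_1},\dots,W_{j,\omega_n}$. The $n$ events are then independent, and
by \eqref{eq:smallball} each has probability at most
$Cr_j^{(\beta-\alpha)(4K-1)}$. Hence
\[
\mathbb P(j\text{ is bad})\le
\Bigl(C\,r_j^{(\beta-\alpha)(4K-1)-\beta d-8\beta-4d}\Bigr)^n .
\]
We fix $K$ so large that the exponent of $r_j$ is at least $1$. Since
$r_{j_0}\le n^{-1/d}$, the sum over $j\ge j_0$ is less than $1$ for large $n$.
So we can fix a realization in which no $j$ is bad.

\item \emph{Nondegeneracy.} For all $z$ and $j\ge j_0$, a maximal
$3r_j$-separated subset of $\{|\sigma_z|<r_j^\beta\}$ has fewer than $n$
points. This set is therefore covered by $n$ cubes of side $6r_j$. For
$k\in\{d,d-1\}$ and $s\le r_{j_0}^\beta$ we get
\[
\vol\{y\in\T^k:|\sigma_z(y)|<s\}\le12^k\,n\,s^{k/\beta}.
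\]
For larger $s$ the right-hand side exceeds $1$, because $nr_{j_0}^d>2^{-d}$.
Finally we divide $\sigma$ by a constant to make it $1$-Lipschitz and bounded
by $\frac12$. \qedhere
\end{enumerate}
\end{proof}

\section{Proof of Proposition \ref{prop:u}}\label{app:corr}

It remains to remove the components one at a time. A linear projection would
create large zero sets for some $z$. Instead we add the last component to the
first in the form of a zigzag whose amplitude varies but whose slope is fixed
and large.

For $j\ge1$ let $D_j(\eta)=\dist(\eta,2^{1-j}\Z)$. Define $f_0=0$ and
\[
f_s=\min(D_j,\,2s-D_j)\qquad\text{for }2^{-j-1}\le s\le2^{-j}.
\]
At the two endpoints this formula gives $D_{j+1}$ and $D_j$, so the definition
is consistent. The function $f_s(\eta)$ is $1$-periodic and $1$-Lipschitz in
$\eta$, and $2$-Lipschitz in $s\in[0,\frac12]$. It satisfies $0\le f_s\le s$
and $f_s(0)=0$.

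Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard real basis of $\HH$. On
$\T^k$, with $k'=\min(k,4)$, put
\[
\Psi_s(y)=\frac12\sum_{\mu=1}^{k'}f_s(12y_\mu)\,\mathbf e_\mu,
\qquad a\star y=\hat a\,\Psi_{|a|}(y).
\]
Here $a\in\HH$ with $|a|\le\frac12$, $\hat a=a/|a|$, and $0\star y=0$. We have
$|a\star y|\le|a|$ and $(\lambda a)\star y=\lambda(a\star y)$ for
$\lambda\in U(1)$. Because of
\begin{equation}\label{eq:hat}
|\hat a-\hat a'|\,|a'|\le2|a-a'|,
\end{equation}
the expression $a\star y$ is $4$-Lipschitz in $a$. It is $6$-Lipschitz in $y$.

\begin{lemma}\label{lem:corr}
Let $0<t<k'$ and $K\ge2$. Let $(v,a):\T^k\to\HH^{K-1}\times\HH$ be
$1$-Lipschitz, bounded by $\frac12$ and $(t,m)$-nondegenerate. Then
\[
u(y)=v(y)+\bigl(a(y)\star y,0,\dots,0\bigr)\in\HH^{K-1}
\]
is $11$-Lipschitz, bounded by $1$ and $(t,Cm)$-nondegenerate, where $C$ depends
only on $k$ and $t$.
\end{lemma}
\begin{proof}
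Only the nondegeneracy needs a proof. Fix $s>0$ and write $Q=|(v,a)|$. The set
$\{Q<4s\}$ has volume at most $(4ms)^t$. The rest of $\{|u|<s\}$ is the union
of the sets
\[
E_\tau=\{|u|<s,\ Q\ge4s,\ \tau\le Q<2\tau\},
\]
where $\tau$ runs over the powers of $2$ with $2s<\tau\le\frac12$.
\begin{enumerate}
\item \emph{Size of $a$.} On $E_\tau$ we have $|v|\le|a|+s$, so
$Q\le2|a|+Q/4$. Hence $3\tau/8\le|a|<2\tau$.

\item \emph{Labels.} Fix a dyadic cube of side $\tau$. To each point $y$ of
$E_\tau$ in this cube we attach a label with three parts:
\begin{itemize}
\item the index $j$ with $2^{-j-1}<|a(y)|\le2^{-j}$;
\item the integers $\lfloor12\cdot2^jy_\mu\rfloor$ for $\mu\le k'$;
\item for each $\mu\le k'$, a term that attains the minimum defining
$f_{|a(y)|}(12y_\mu)$.
\end{itemize}
By the first step, $2^{-j}\in\{\tau/2,\tau,2\tau\}$. So there are at most $C$
labels. On the points with a given label,
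\[
f_{|a(y)|}(12y_\mu)=\pm12y_\mu+\text{const}+\kappa_\mu|a(y)|,
\]
with fixed signs, fixed constants and fixed $\kappa_\mu\in\{0,2\}$.

\item \emph{Expansion.} Let $y$ and $y'$ have the same label and differ only in
the first $k'$ coordinates. Then
\[
|\Psi_{|a(y)|}(y)-\Psi_{|a(y')|}(y')|\ge(6-2)\,|y-y'| .
\]
Together with \eqref{eq:hat} and the Lipschitz bound for $v$, this gives
\[
2s>|u(y)-u(y')|\ge(4-2-1)\,|y-y'|=|y-y'| .
\]
By Fubini's theorem, $E_\tau$ fills a fraction at most $C(s/\tau)^{k'}$ of the
cube.

\item \emph{Summation.} Every cube of side $\tau$ that meets $E_\tau$ lies in
$\{Q<C\tau\}$. Therefore
\[
\sum_{\tau>2s}\vol E_\tau
\le C\sum_{\tau>2s}(s/\tau)^{k'}(m\tau)^t\le C(ms)^t,
\]
where the geometric series converges because $t<k'$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:u}]
Take the family $\sigma$ from Lemma \ref{lem:random}. Since $t<d/\beta$ and
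$t_0<(d-1)/\beta$, it has the two required nondegeneracy properties. Write
$\sigma_z=(v_z,a_z)$, form $u_z$ on $\T^d$ as in Lemma \ref{lem:corr}, and
divide by $11$. The result is an equivariant family with values in
$\HH^{K-1}$.

Because $f_s(0)=0$, the restriction of $u_z$ to the wall is obtained from the
restriction of $\sigma_z$ by the same construction on $\T^{d-1}$. We have
$t<\min(d,4)$ and $t_0<\min(d-1,4)$. So Lemma \ref{lem:corr} applies on both
tori, and both properties are preserved with a larger constant. After $K-1$
such steps the family takes values in $\HH$. Since $K$ does not depend on $n$,
neither does the final constant.
\end{proof}

\end{document}
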